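\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\def\C{\mathcal C}
\def\O{\mathcal O}
\def\Spa{\operatorname{Spa}}
\def\dimtrg{\operatorname{dim.trg}}
\def\inn{\operatorname{int}}
\def\up{{\uparrow}}
\def\step#1{\medskip\noindent{\em STEP #1}\\}

\title{The comprehensive factorization of Scholze's spatial diamonds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We decide whether the canonical compactification of a separated morphism of diamonds preserves spatiality, a question left open in Scholze's \emph{\'Etale cohomology of diamonds}. It does so for every morphism of finite $\dimtrg$, and more generally whenever the geometric fibres contain no infinite chain of successive generalizations. In general it does not: an infinite-dimensional family of analytic tori is spatial and compactifiable, but embeds into no proper spatial diamond. The positive result gives Nagata compactifications within spatial diamonds, shows that separated prespatial morphisms of finite $\dimtrg$ are spatial, and lowers the bound on the cohomological dimension of $Rf_!$ from $3\dimtrg f$ to $2\dimtrg f$.
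\end{abstract}

\section{Introduction}

The problem settled here arises where two ways of completing a morphism meet, one categorical and one $p$-adic.

The categorical one goes back to \cite{SW}, where a functor is factored universally through a discrete cofibration. Its topological counterpart \cite{Whyburn} factors a continuous map of Tychonoff spaces through a perfect map. Tholen and Yeganeh \cite{TY} recognized discrete cofibrations and perfect maps as two cases of one unique lifting property, which defines the \emph{perfect} functors between the $\mathbb T$-categories of \cite{Burroni}. Under exactness assumptions they also showed how to build the factorization of a $\mathbb T$-functor $A\to B$. The objects of its middle term are given by a reflexive coequalizer
\begin{equation}\label{TYcoeq}
\xymatrix{TA_1\times_{TB_0}B_1\ar@<.5ex>[r]\ar@<-.5ex>[r] & TA_0\times_{TB_0}B_1\ar[r] & P_0\,.}
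\end{equation}

The $p$-adic one underlies \'etale cohomology with compact supports. Extending the universal compactification of \cite{Huber96}, Scholze \cite{ECD} factors every separated morphism $f:Y\to S$ of v-stacks as
\begin{center}
$\xymatrix{Y\ar[rr]\ar[rd]_f && \overline Y^{/S}\ar[ld]^{\overline f}\\ & S &}$
\qquad
$\overline Y^{/S}(A,A^+)=Y(A,A^\circ)\times_{S(A,A^\circ)}S(A,A^+),$
\end{center}
where $\overline f$ satisfies the valuative criterion of properness. This is again a unique lifting property. Most of the theory in \cite{ECD} is developed for \emph{spatial} diamonds, those with enough quasicompact open subobjects, and so one needs to know:
\begin{center}
\emph{if $Y$ and $S$ are spatial, is $\overline Y^{/S}$ spatial?}
\end{center}
Scholze states, in the discussion of \cite[Theorem 22.5]{ECD}, that he does not know the answer, even for compactifiable $f$. That theorem accordingly bounds the cohomological dimension of $Rf_!$ by $3\dimtrg f$, rather than by $2\dimtrg f$. Gulotta, Hansen and Weinstein \cite{GHW} met the same obstacle and avoided it by introducing the larger class of \emph{prespatial} diamonds, which is closed under compactification by design. That class is also used in \cite{AM}, and the question is still recorded as unresolved in the recent paper \cite[Section 4]{LNRZ}.

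In this paper we answer the question. The \emph{Spatial Compactification Theorem} (Theorem \ref{main}) says that $\overline f$ is representable in spatial diamonds whenever $f$ is, provided that no geometric fibre of $f$ contains an infinite chain of successive generalizations. This covers all morphisms of finite $\dimtrg$, hence the morphisms from which $Rf_!$ is constructed in \cite{ECD}. Theorem \ref{counter} shows that without such a hypothesis the answer is negative, even for a compactifiable diamond over a geometric point.

Both proofs start from a presentation of $\overline Y^{/S}$ as a coequalizer of affinoid spaces (Proposition \ref{coeq}). For a suitable monad, it has the same form as the presentation (\ref{TYcoeq}) of \cite{TY}. Coequalizers of this kind can also be formed in algebras for the ultrafilter monad, that is, in compact Hausdorff spaces, and generalization of points then survives as a closed order. So a diamond yields a compact ordered space $Z$ with a perfect map $\pi:Z\to K$ to its space of rank-one points, and it is spatial precisely when $Z$ satisfies Priestley's separation axiom (Proposition \ref{ordered}).

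After some examples in Section 3, the work divides into a global and a local part. The global part, Theorem \ref{topological}, is purely topological. It shows that a failure of Priestley separation on a closed set persists on a certain boundary inside that set, and that each passage to a boundary produces a new generalization of a fixed point. The local part, Proposition \ref{collared}, separates the points of one fibre of $\pi$ by Galois theory, and then uses perfectness to spread the separating function to neighbouring fibres. The two parts are combined in Section 6. In Section 7 we choose the coequalizer so that the passage to boundaries never ends.

\section{Preliminaries}

\emph{All perfectoid spaces have characteristic $p$. Unless stated otherwise, $S$ is an affinoid perfectoid space with a pseudo-uniformizer $\varpi$, and $\C$ is the category of small v-sheaves that are separated over $S$.}

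\medskip
We follow the terminology and set-theoretic conventions of \cite{ECD}, and first list what we use from the literature.

\begin{itemize}
\item[1.] For a monad $\mathbb T=(T,\eta,\mu)$ on a category with pullbacks, a \emph{$\mathbb T$-category} \cite{Burroni} is a span $TA_0\leftarrow A_1\to A_0$ with identities and an associative composition. A $\mathbb T$-functor $A\to B$ is \emph{perfect} \cite{TY} if $A_1\to TA_0\times_{TB_0}B_1$ is invertible. Every object $Y$ gives a discrete $\mathbb T$-category $DY$, with span $(\eta_Y,1_Y)$. For the identity monad of $\bf Set$, perfect functors are discrete cofibrations. For the ultrafilter monad, the ordered $\mathbb T$-categories are topological spaces \cite{Barr}, and perfect functors between them are perfect maps. The algebras of that monad are the compact Hausdorff spaces \cite{Manes}, and all maps between them are perfect.

\item[2.] Let $X=\Spa(A,A^+)$ be affinoid perfectoid over $S$. In the spectral space $|X|$ we write $x\le x'$ if $x'$ is a generalization of $x$. The set $\up x=\{x'\mid x\le x'\}$ is a chain whose greatest element has rank one. We write $\|a\|_x$ for the real absolute value of $a\in A$ at that element, normalized by $\|\varpi\|_x=1/2$. It is continuous in $x$, and
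$$\|a\|_x<1\ \Longrightarrow\ |a(x)|<1,\qquad |a(x)|\le 1\ \Longrightarrow\ \|a\|_x\le1 .$$
A morphism $h$ of affinoids is spectral and maps $\up x$ onto $\up h(x)$.

If $X$ is \emph{strictly totally disconnected}, its connected components have the form $\Spa(C,C^+)$ with $C$ algebraically closed and $A\to C$ of dense image \cite[Section 7]{ECD}. The profinite set $\pi_0X$ is then in bijection with the set of rank-one points, and $\|a\|$ is a continuous function on $\pi_0X$.

\item[3.] A quasiseparated v-sheaf $P$ over $S$ is separated if, and only if, for every perfectoid field $L$ with an open bounded valuation subring $L^+$, a morphism $\Spa(L,\O_L)\to P$ has at most one extension to $\Spa(L,L^+)$ \cite[Proposition 10.9]{ECD}.

A quasicompact, quasiseparated (qcqs) diamond $P\in\C$ has a \emph{presentation}
$$\xymatrix{R=X\times_PX\ar@<.5ex>[r]^-s\ar@<-.5ex>[r]_-t & X\ar[r]^q & P}$$
with $q$ surjective and quasi-pro-\'etale, and $X$ strictly totally disconnected. Then $R$ is strictly totally disconnected as well, and $s,t$ are affinoid pro-\'etale, so that they induce isomorphisms of completed residue fields \cite[Lemma 7.19]{ECD}. One has $|P|=|X|/|R|$, and open subfunctors of $P$ correspond to open subsets of $|P|$ \cite[Propositions 11.13, 11.15]{ECD}. One calls $P$ \emph{spatial} if its quasicompact open subfunctors form a basis of $|P|$. We need three further facts.
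\begin{itemize}
\item[(a)] The domain of a quasicompact injection into a locally spatial diamond is locally spatial \cite[Proposition 11.20]{ECD}.
\item[(b)] A quasicompact morphism of small v-sheaves that is surjective on points is surjective \cite[Lemma 12.11]{ECD}.
\item[(c)] A separated morphism of small v-stacks is representable in spatial diamonds if, and only if, all its pullbacks to strictly totally disconnected spaces are spatial diamonds \cite[Proposition 13.4]{ECD}.
\end{itemize}

\item[4.] For $Y\in\C$ put $TY=\overline Y^{/S}$. Thus $TY(A,A^+)=Y(A,A^\circ)$ for totally disconnected $\Spa(A,A^+)$ over $S$. By \cite[Propositions 18.6, 18.7, Corollary 18.8]{ECD}, the map $\eta_Y:Y\to TY$ is injective and universal among maps to v-sheaves partially proper over $S$, so that $T$ is an idempotent monad on $\C$. It preserves pullbacks, surjections and diamonds, and $TY$ is proper over $S$ when $Y$ is quasicompact. If $Y$ is affinoid, then $TY$ is the affinoid with the same ring of functions and the smallest ring of integral elements over $S$. The construction commutes with base change in $S$. A separated morphism is \emph{compactifiable} if, and only if, it is open in its canonical compactification \cite[Proposition 22.3]{ECD}.

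\item[5.] A qcqs diamond $Y$ over $\Spa(C,\O_C)$, with $C$ algebraically closed, may have its dimension measured by $\dimtrg$ \cite[Definition 21.7]{ECD}. If this is at most $d$, then every point of $Y$ is the image of the closed point of some $\Spa(C',C'^+)$, where $C'$ embeds into a complete extension of $C$ having a dense subfield of transcendence degree at most $d$. The residue field of $\O_{C'}$ then has transcendence degree at most $d$ over that of $\O_C$. Since $\O_C\subseteq C'^+$, it follows that $\Spa(C',C'^+)$ has at most $d+1$ points. This is all that we use about $\dimtrg$.

\item[6.] A \emph{compact ordered space} is a compact Hausdorff space $Z$ with a closed, reflexive and transitive relation $\le$. We do not ask for antisymmetry, and $z<z'$ means that $z\le z'$ and $z'\not\le z$. We call $Z$ a \emph{Priestley space} \cite{Priestley} if for $z\not\le z'$ some clopen up-set contains $z$ but not $z'$. Closed subspaces inherit this property. A spectral space with its constructible topology and the order of item 2 is a Priestley space. Its original open sets are the open up-sets, and its quasicompact open sets are the clopen up-sets. An ordered set has the \emph{ascending chain condition} (ACC) if it contains no infinite sequence $z_0<z_1<\cdots$.

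We call $Z$ \emph{rooted} over a compact Hausdorff space $K$ if it comes with a continuous map $\pi:Z\to K$ and a section $\gamma$ of $\pi$, not necessarily continuous, such that:
\begin{itemize}
\item[(R1)] $z\le z'$ implies $\pi z=\pi z'$;
\item[(R2)] $\up z$ is totally ordered and has $\hat z:=\gamma\pi z$ as a greatest element.
\end{itemize}
For $N\subseteq K$ we write $Z_N=\pi^{-1}N$. For $E\subseteq Z$ we let $\widehat E$ be the closure of $\{\hat z\mid z\in E\}$.
\end{itemize}

A $\mathbb T$-functor $DY'\to DY$ in $\C$ is perfect exactly when $Y'\cong TY'\times_{TY}Y$, that is, when $Y'\to Y$ is partially proper. The canonical compactification is therefore a factorization through a perfect $\mathbb T$-functor, of the reflective kind studied in \cite{CHK}. Given a cover $X\to Y$ with kernel pair $R$, consider the $\mathbb T$-category with $A_0=X$ and $A_1=TX\times_{TY}X$, and let $B=DS$. Since $TA_1\cong TR$, diagram (\ref{TYcoeq}) takes the following form.

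\begin{proposition}\label{coeq}
Let $Y\in\C$ be a diamond, and let $X\to Y$ be a surjection such that $X$ and $R=X\times_YX$ are affinoid perfectoid. Then
$$\xymatrix{TR\ar@<.5ex>[r]\ar@<-.5ex>[r] & TX\ar[r] & TY}$$
is a coequalizer of v-sheaves and a kernel pair. The diamond $TY$ is qcqs, and its subdiamond $Y$ contains all its rank-one points.
\end{proposition}

\begin{proof}
Since $T$ preserves surjections and pullbacks, $TX\to TY$ is a surjection with kernel pair $TR$. The diamond $TY$ is proper over $S$, and $TY(C,\O_C)=Y(C,\O_C)$ by definition.
\end{proof}

We now form such coequalizers in compact Hausdorff spaces. The space $K$ below is the Berkovich quotient of \cite[Section 13]{ECD}.

\begin{proposition}\label{ordered}
Let $P\in\C$ be a qcqs diamond with a presentation $R\rightrightarrows X$. Let $Z=Z(P)$ be the set $|X|/|R|$ with the quotient of the constructible topology, and put $z\le z'$ if there are lifts $x\le x'$ in $|X|$.
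\begin{itemize}
\item[\rm(1)] $Z$ is a compact ordered space, rooted over $K=\pi_0X/\pi_0R$, and $\gamma(K)$ is the set of rank-one points.
\item[\rm(2)] The open subsets of $|P|$ are the open up-sets of $Z$, and the quasicompact open subdiamonds correspond to the clopen up-sets. The diamond $P$ is spatial if, and only if, $Z$ is a Priestley space.
\item[\rm(3)] $Z$ does not depend on the presentation. A morphism $h:P'\to P$ of qcqs diamonds in $\C$ induces a continuous map $Z(P')\to Z(P)$ taking $\up z$ onto $\up h(z)$. If $h$ is injective, this map is a closed embedding of ordered spaces.
\end{itemize}
\end{proposition}

\begin{proof}
(1) The image of $|R|$ in $|X|\times|X|$ is a closed equivalence relation for the constructible topology, so $Z$ is compact Hausdorff. Its order is closed, being the image of a compact set. Both $s$ and $t$ lift generalizations; in fact they are discrete cofibrations for the order. Hence the set $q(\up x)$ depends only on $q(x)$, and equals $\up q(x)$. This gives transitivity, and shows that $\up z$ is totally ordered with a greatest element of rank one. The image of $\pi_0R$ in $\pi_0X\times\pi_0X$ is closed, and it is the restriction of the relation given by $|R|$ to the rank-one points. So $K$ is compact Hausdorff, the map $|X|\to\pi_0X$ induces $\pi$, and the rank-one points define $\gamma$.

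(2) The first sentence follows from item 6, since openness and quasicompactness of a subfunctor may be tested on $X$. If $Z$ is Priestley, compactness shows that every open up-set is a union of clopen up-sets. Conversely, let $P$ be spatial and $z\not\le z'$. Then $\{w\mid w\not\le z'\}$ is an open up-set containing $z$, so it contains a clopen up-set around $z$.

(3) Any two presentations of $P$ are dominated by their fibre product, and a continuous bijection of compact Hausdorff spaces is a homeomorphism. This gives independence. A presentation of $P'\times_PX$ provides a cover $X'\to P'$ on which $h$ lifts to $X$, and item 2 applies to that lift. If $h$ is injective, it is injective on points, and the last claim follows.
\end{proof}

\section{Special cases, examples, and remarks}

Items 1 and 2 below describe cases in which the question was known to have a positive answer. Items 3 and 4 explain why the general case is not formal.

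\begin{itemize}
\item[1.] \emph{Affinoids.} If $Y$ is affinoid perfectoid, so is $TY$. Hence $TY$ is spatial, whatever its dimension.

\item[2.] \emph{Adic spaces.} For separated taut morphisms of locally noetherian analytic adic spaces that are locally of ${}^+$weakly finite type, the compactification is constructed as an adic space in \cite[Theorem 5.1.5]{Huber96}. It agrees with the canonical one; see \cite[Section 4]{LNRZ}.

\item[3.] \emph{Coequalizers need not be spatial.} A compact Hausdorff space $K$ is a quotient of a profinite set, and so it defines a qcqs diamond $\underline K\times\Spa(C,\O_C)$ with underlying space $K$ \cite[Example 11.12]{ECD}. This diamond is spatial only when $K$ is totally disconnected.

\item[4.] \emph{Openness is lost.} If $s$ and $t$ are open, then $X/R$ is spatial, because the saturation of a quasicompact open set is quasicompact open. But $T$ does not preserve open maps. It takes the inclusion of a small closed disc into a larger one to the inclusion of its closure.

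\item[5.] \emph{Prespatial diamonds.} A qcqs diamond is \emph{prespatial} \cite[Section 3]{GHW} if it has a spatial subdiamond with the same rank-one points. By Proposition \ref{coeq}, $TY$ is prespatial when $Y$ is spatial. For a prespatial $P\in\C$, the space $\widehat{Z(P)}$ is a Priestley space, by Proposition \ref{ordered}. Our task is to pass from $\widehat Z$ to $Z$.
\end{itemize}

\section{When a rooted space is a Priestley space}

In this section $Z$ is a compact ordered space rooted over $K$. If $N\subseteq K$ is closed and $V$ is an up-set of $Z_N$, then by (R2) its saturation is
$$\pi^{-1}\pi V=\{z\in Z_N\mid \hat z\in V\}.$$

\begin{definition}
A clopen up-set $V$ of $Z_N$ is \emph{collared} if $\pi^{-1}\pi V$ is an intersection of clopen up-sets of $Z_N$. The space $Z$ is \emph{collared} if, whenever $z\not\le z'$ and $\pi z=\pi z'=k$, there are a closed neighbourhood $N$ of $k$ and a collared clopen up-set of $Z_N$ that contains $z$ but not $z'$.
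\end{definition}

The model is a set $\{|g|\le 1\}$, whose saturation is the intersection of the sets $\{|\varpi g^n|\le1\}$. By the displayed formula, collared sets are stable under finite unions, finite intersections, and restriction to a smaller $N$.

\begin{lemma}\label{spread}
{\rm(1)} A closed subset of $Z$ that misses the fibre $Z_k$ misses $Z_N$ for some closed neighbourhood $N$ of $k$.

{\rm(2)} Let $D,D'\subseteq Z$ be closed, with no point of $D$ below a point of $D'$. Then $D$ and $D'$ have closed neighbourhoods $F$ and $F'$ with the same property. In particular $F\cap F'=\emptyset$.
\end{lemma}

\begin{proof}
(1) The map $\pi$ is perfect, hence closed. (2) The compact rectangle $D\times D'$ lies in the open complement of $\le$, and therefore so does an open rectangle around it. Shrink its sides, using normality.
\end{proof}

\begin{lemma}\label{localU}
Let $Z$ be collared, let $U$ be a clopen up-set of $\widehat Z$, and put $L=\{z\in Z\mid\hat z\in U\}$. Then $L$ is closed, and every $k\in K$ has a closed neighbourhood $N$ such that $L\cap Z_N$ is an intersection of clopen up-sets of $Z_N$.
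\end{lemma}

\begin{proof}
We have $L=\pi^{-1}\pi U$, which is closed. No point of $U\cap Z_k$ lies below a point of $(\widehat Z\setminus U)\cap Z_k$, and both sets are compact. Taking finite intersections, and then a finite union, of collared sets, we obtain a closed neighbourhood $N$ of $k$ and a collared $V\subseteq Z_N$ that agrees with $U$ on $\widehat Z\cap Z_k$. The points of $\widehat Z\cap Z_N$ lying in exactly one of $U$ and $V$ form a closed set. By Lemma \ref{spread}(1) we may shrink $N$ so that this set is empty. Then $L\cap Z_N=\pi^{-1}\pi V$.
\end{proof}

Call a closed subset $E\subseteq Z$ \emph{split} if, for all $z,z'\in E$ with $\pi z\ne\pi z'$, some clopen up-set of $E$ contains $z$ but not $z'$. By compactness, a split set has the following property:
\begin{itemize}
\item[($*$)] for $z\in E$ and every neighbourhood $N$ of $\pi z$, there is a clopen up-set $D$ of $E$ with $z\in D\subseteq\pi^{-1}(\inn N)$.
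\end{itemize}
The next proposition is the main step. As in the theory of inductive dimension, it moves the problem from a set to a boundary.

\begin{proposition}\label{boundary}
Let $Z$ be collared, and let $\widehat Z$ be a Priestley space. If a closed set $E\subseteq Z$ is not split, then there are a clopen up-set $U$ of $\widehat Z$ and a closed set $E'\subseteq E$ such that
\begin{itemize}
\item[\rm(1)] $\widehat{E'}\subseteq U$;
\item[\rm(2)] every point of $E'$ lies below a point of $\widehat E\setminus U$;
\item[\rm(3)] $E'$ is not split.
\end{itemize}
\end{proposition}

\begin{proof}
Choose $z,z'\in E$ with $\pi z\neq\pi z'$ such that every clopen up-set of $E$ containing $z$ contains $z'$.

\step{1: Defining $U$ and $E'$, and verifying (1) and (2).}
By (R1) we have $\hat z\not\le\hat z'$, so some clopen up-set $U$ of $\widehat Z$ contains $\hat z$ but not $\hat z'$. With $L$ as in Lemma \ref{localU}, put
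$$A=E\cap L,\qquad B=\overline{E\setminus L},\qquad E'=A\cap B=B\cap L .$$
Then $z\in A$ and $z'\notin L$. Assertion (1) holds because $E'\subseteq L$ and $U$ is closed. The points lying below some point of the compact set $\widehat E\setminus U$ form a closed set. It contains $E\setminus L$, hence $B$, and this gives (2).

\medskip
For (3) we assume that $E'$ is split and derive a contradiction.

\step{2: Finding, for each $c\in E'$, a clopen up-set $W_c$ of $B$ with $c\in W_c$ and $z'\notin W_c$.}
Let $N$ be a neighbourhood of $\pi c$ as in Lemma \ref{localU}. By ($*$) there is a clopen up-set $D$ of $E'$ with $c\in D\subseteq\pi^{-1}(\inn N)$. Lemma \ref{spread}(2) gives closed neighbourhoods $F$ of $D$ and $F'$ of $E'\setminus D$ in $Z$, with no point of $F$ below a point of $F'$. We may assume $F\subseteq Z_N$. The set
$$Q=Z_N\cap\Big(\{z'\}\cup\big(B\setminus(\inn F\cup\inn F')\big)\Big)$$
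is compact. It misses $L$, since $B\cap L=E'\subseteq\inn F\cup\inn F'$. By the choice of $N$, there is a clopen up-set $V$ of $Z_N$ that contains $L\cap Z_N$ and misses $Q$. Thus $z'\notin V$ and
$$B\cap V\subseteq\inn F\cup\inn F'.$$
Put $W_c=B\cap V\cap F$. This closed set contains $c$ but not $z'$. It equals $B\cap V\cap\inn F$, and so it is open in $B$. Finally, let $w\in W_c$ and $w\le w'\in B$. Then $w'\in V$, so $w'$ lies in $F$ or in $F'$. The latter is excluded because $w\in F$. Hence $w'\in W_c$.

\step{3: Gluing.}
Finitely many of the sets $W_c$ cover $E'$. Let $W$ be their union, which is empty if $E'$ is. The set $A\cup W$ is closed. Since $A\cap B\subseteq W$, its complement in $E$ is the closed set $B\setminus W$. It is also an up-set of $E$. Indeed, $A$ is an up-set by (R1). If $w\in W\setminus A$ and $w\le w'\in E$, then $w'\notin L$ by (R1), so $w'\in B$ and hence $w'\in W$. So $A\cup W$ is a clopen up-set of $E$ containing $z$ but not $z'$, contrary to the choice of these points.
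\end{proof}

\begin{theorem}\label{topological}
Let $Z$ be collared, and let $\widehat Z$ be a Priestley space. Then every closed set $E\subseteq Z$ for which $\widehat E$ satisfies ACC is a Priestley space.
\end{theorem}

\begin{proof}
Suppose that $E$ is not split. Repeated use of Proposition \ref{boundary} gives non-split, hence nonempty, closed sets $E=E_0\supseteq E_1\supseteq\cdots$, with a clopen up-set $U_n$ of $\widehat Z$ attached to each pair $E_n\supseteq E_{n+1}$. Choose $c\in\bigcap_nE_n$. By (2) there are points $y_n\in\widehat{E_n}\setminus U_n$ above $c$, and by (1) we have $y_{n+1}\in U_n$. Therefore $y_{n+1}\not\le y_n$. As $\up c$ is totally ordered, we obtain $y_0<y_1<\cdots$ in $\widehat E$, which is impossible.

So $E$ is split, and it remains to separate points $z\not\le z'$ of $E$ with $\pi z=\pi z'$. Since $Z$ is collared, they are separated by a clopen up-set $V$ of $Z_N$, for some closed neighbourhood $N$ of $\pi z$. With $D$ as in ($*$), the set $D\cap V$ is a clopen up-set of $E$ containing $z$ but not $z'$.
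\end{proof}

\begin{example}
Collars are needed, even when all fibres of $\pi$ are finite. Choose disjoint dense subsets $Q_1,Q_2$ of $(0,1)$. In $[0,1]$, insert an immediate successor $r^+$ after each $r\in Q_1$, and an immediate predecessor $r^-$ before each $r\in Q_2$. Give the resulting line $Z_0$ its interval topology, and order it by $r^\pm\le r$ only. Then $Z_0$ is a Priestley space rooted over $[0,1]$. Now add a disjoint copy of $[0,1]$, placing each of its points below the corresponding fibre of $Z_0$. The result is a rooted space $Z$ with $\widehat Z=Z_0$ whose fibres are chains of at most three points. It contains an interval, so it is not a Priestley space.
\end{example}

\section{Separating the points of a fibre by a collared set}

We now show that the rooted spaces of separated diamonds are collared. Neither spatiality nor a bound on the dimension is needed for this. The description of a fibre by a Galois group is the familiar one from \cite[Section 21]{ECD}; the point is that invariants of the group spread out.

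\begin{proposition}\label{collared}
For every qcqs diamond $P\in\C$, the rooted space $Z(P)$ is collared.
\end{proposition}

\begin{proof}
Fix a presentation with $X=\Spa(A,A^+)$, a point $k\in K$, and points $z\not\le z'$ of $Z_k$.

For $\xi\in\pi_0X$, let $C_\xi$ be the field of that component, $\kappa_\xi$ the residue field of $\O_{C_\xi}$, and $q_\xi:\Spa(C_\xi,\O_{C_\xi})\to P$ the restriction of $q$. If $a\in A$ and $\|a\|_\xi\le1$, we write $a[\xi]\in\kappa_\xi$ for the residue class of $a$. Every element of $\kappa_\xi$ has this form.

Each $\rho\in\pi_0R$ gives an isometric isomorphism $\theta_\rho=(t^*)^{-1}s^*:C_{s\rho}\to C_{t\rho}$ with $q_{s\rho}\circ\Spa\theta_\rho=q_{t\rho}$. Since $R=X\times_PX$, every continuous isomorphism $\theta:C_\xi\to C_{\xi'}$ with $q_\xi\circ\Spa\theta=q_{\xi'}$ arises in this way. So the $\theta_\rho$ are closed under composition and inversion. We use the same letters for the induced maps of residue fields. For $a,b\in A$ with $\|a\|_{s\rho}\le1$ we have
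\begin{equation}\label{residue}
b[t\rho]\text{ is defined and equals }\theta_\rho(a[s\rho])\iff\|s^*a-t^*b\|_\rho<1 .
\end{equation}

\step{1: Finding a Galois group.}
Fix $\xi\in\pi_0X$ over $k$, and write $C=C_\xi$, $\kappa=\kappa_\xi$. The set $G=\{\rho\mid s\rho=t\rho=\xi\}$ is compact. By (\ref{residue}), for each $\alpha\in\kappa$ the map $\rho\mapsto\theta_\rho(\alpha)$ is locally constant on $G$. So $H=\{\theta_\rho\mid\rho\in G\}$ is a group of automorphisms of $\kappa$ that has finite orbits and is compact for pointwise convergence. It follows that $\kappa$ is Galois over $\kappa^H$. By Artin's theorem $H$ is dense in the Galois group, and being compact, it is the whole group.

\step{2: Separating $z$ from $z'$ by an element of $\kappa^H$.}
For a valuation ring $O$ of $\kappa$, let $C(O)$ be its preimage in $\O_C$. Lift $z$ to a point $x\in|X|$. Its component $\xi'$ lies over $k$, so there is some $\theta_\rho:C\to C_{\xi'}$. The point $x$ is given by a valuation ring of $\kappa_{\xi'}$; let $O_z$ be the corresponding valuation ring of $\kappa$. Then $q_\xi$ extends to a morphism
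$$q_z:\Spa(C,C(O_z))\to P$$
taking the closed point to $z$. Define $O_{z'}$ and $q_{z'}$ in the same way.

Suppose that $O_z\cap\kappa^H\subseteq O_{z'}\cap\kappa^H$. We use two standard facts on valuations \cite[Section 3.2]{EP}. First, as $\kappa/\kappa^H$ is algebraic, every coarsening of $O_z\cap\kappa^H$ is the restriction of a coarsening of $O_z$. So there is a valuation ring $O\supseteq O_z$ with $O\cap\kappa^H=O_{z'}\cap\kappa^H$. Second, the extensions of a valuation ring to a Galois extension are conjugate. So $O=\theta_\rho(O_{z'})$ for some $\rho\in G$. Now $q_{z'}\circ\Spa\theta_\rho$ and the restriction of $q_z$ are two extensions of $q_\xi$ to $\Spa(C,C(O))$. They coincide because $P$ is separated. Hence $z'$ is the image under $q_z$ of a generalization of the closed point, and $z\le z'$, contrary to our assumption.

Consequently there is an element $\alpha\in\kappa^H$ with $\alpha\in O_z$ and $\alpha\notin O_{z'}$. In particular $\alpha\ne0$.

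\step{3: Representing $\alpha$ by a function along the whole fibre.}
Let $\Phi\subseteq\pi_0X$ be the fibre over $k$. For $\xi'\in\Phi$ put $\alpha_{\xi'}=\theta_\rho(\alpha)$, where $s\rho=\xi$ and $t\rho=\xi'$. This does not depend on $\rho$, since $\alpha$ is $H$-invariant. It follows that $\theta_\rho(\alpha_{s\rho})=\alpha_{t\rho}$ for all $\rho$ over $k$.

Choose $a\in A$ with $a[\xi]=\alpha$. For any $b\in A$, the set of $\xi'\in\Phi$ at which $b[\xi']$ is undefined or differs from $\alpha_{\xi'}$ is, by (\ref{residue}),
$$t\big(\{\rho\mid s\rho=\xi,\ \|s^*a-t^*b\|_\rho\ge1\}\big),$$
and this set is closed. So a function that represents $\alpha_{\xi'}$ at one point $\xi'$ does so on a neighbourhood of $\xi'$ in $\Phi$. Since $\Phi$ is compact and $\pi_0X$ is profinite, finitely many such functions may be glued by orthogonal idempotents of $A$. We obtain $g\in A$ with
$$g[\xi']=\alpha_{\xi'}\quad\text{for all }\xi'\in\Phi .$$

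\step{4: Spreading out.}
For $\rho$ over $k$ we have $\|s^*g-t^*g\|_\rho<1=\|s^*g\|_\rho$. The condition
$$\|s^*g-t^*g\|_\rho<\|s^*g\|_\rho$$
is open in $\rho$, and $\pi_0R\to K$ is perfect. Hence the condition holds for all $\rho$ over some closed neighbourhood $N$ of $k$. By item 2 of Section 2, it gives $|s^*g(r)|=|t^*g(r)|$ at every point $r\in|R|$ over $N$, of whatever rank.

The rational subsets $\{|g|\le1\}$ and $\{|\varpi g^n|\le1\}$ $(n\ge1)$ of $X$ are therefore $R$-invariant over $N$. They descend to clopen up-sets $V$ and $V_n$ of $Z_N$. By Steps 2 and 3, $V$ contains $z$ but not $z'$. Finally, for $x\in|X|$,
$$\|g\|_x\le1\iff|\varpi g^n(x)|\le1\text{ for all }n\ge 1,$$
so that $\pi^{-1}\pi V=\bigcap_nV_n$. Thus $V$ is collared.
\end{proof}

\section{The factorization stays within spatial diamonds}

By a \emph{geometric fibre} of a morphism we mean a pullback to $\Spa(C,\O_C)$, with $C$ algebraically closed. A spatial diamond satisfies ACC if it has no infinite sequence of points, each a proper generalization of the one before. By item 5 of Section 2 and Proposition \ref{ordered}(3), the geometric fibres of a morphism of finite $\dimtrg$ have this property.

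\begin{proposition}\label{prespatial}
Let $S$ be strictly totally disconnected, let $P\in\C$ be a qcqs diamond, and let $Y\subseteq P$ be a spatial subdiamond containing all rank-one points. If the geometric fibres of $Y\to S$ satisfy ACC, then $P$ is spatial.
\end{proposition}

\begin{proof}
The space $Z=Z(P)$ is collared, by Proposition \ref{collared}. By Proposition \ref{ordered}, $Z(Y)$ is a closed Priestley subspace of $Z$ containing $\gamma(K)$. So $\widehat Z$ is a Priestley space.

Consider the continuous map $\varphi:Z\to\pi_0S$, which takes equal values on comparable points. Let $E=\varphi^{-1}(\sigma)$ be one of its fibres, and let $\Spa(C,\O_C)\to S$ be the rank-one point of $\sigma$. The corresponding geometric fibre $Y_C$ injects into $Y$. So $Z(Y_C)$ is a closed ordered subspace of $Z$, and it contains $\hat z$ for every $z\in E$. Hence $\widehat E\subseteq Z(Y_C)$ satisfies ACC, and $E$ is a Priestley space by Theorem \ref{topological}.

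Now let $z\not\le z'$ in $Z$. If $\varphi z\ne\varphi z'$, the preimage of a clopen subset of $\pi_0S$ separates the two points. Otherwise both lie in one fibre $E=\varphi^{-1}(\sigma)$, where a clopen up-set $D$ of $E$ separates them. Choose neighbourhoods $F$ of $D$ and $F'$ of $E\setminus D$ as in Lemma \ref{spread}(2). Since $\varphi$ is closed, $\sigma$ has a clopen neighbourhood $M$ with $\varphi^{-1}M\subseteq\inn F\cup\inn F'$. Then $F\cap\varphi^{-1}M$ is a clopen up-set of $Z$ containing $z$ but not $z'$. So $Z$ is a Priestley space, and Proposition \ref{ordered}(2) applies.
\end{proof}

We arrive at our principal result, in which the base is arbitrary.

\begin{theorem}[Spatial Compactification Theorem]\label{main}
Let $f:Y\to S$ be a separated morphism of small v-stacks that is representable in spatial diamonds. Assume that its geometric fibres satisfy ACC, as is the case when $\dimtrg f<\infty$. Then the canonical compactification $\overline f:\overline Y^{/S}\to S$ is proper and representable in spatial diamonds.
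\end{theorem}

\begin{proof}
The morphism $\overline f$ is proper, and its formation commutes with base change. By item 3(c) of Section 2 we may therefore assume that $S$ is strictly totally disconnected. By Proposition \ref{coeq}, Proposition \ref{prespatial} then applies to $Y\subseteq TY$.
\end{proof}

\begin{corollary}
Let $f$ be a compactifiable morphism of small v-stacks that is representable in spatial diamonds, with $\dimtrg f=d<\infty$.
\begin{itemize}
\item[\rm(1)] $f$ is a quasicompact open immersion followed by a proper morphism representable in spatial diamonds.
\item[\rm(2)] If $\Lambda$ is a ring killed by an integer prime to $p$, then $R^if_!\mathcal F=0$ for all $i>2d$ and every \'etale sheaf $\mathcal F$ of $\Lambda$-modules.
\end{itemize}
\end{corollary}

\begin{proof}
(1) is the canonical factorization $f=\overline f\circ j$. For (2), one has $Rf_!=R\overline f_*\,j_!$ with $j_!$ exact. Moreover $\dimtrg\overline f=d$, since this invariant depends only on rank-one points. For a proper morphism $g$ that is representable in spatial diamonds, $Rg_*$ is known to have cohomological amplitude at most $2\dimtrg g$; see \cite[Propositions 21.11, 21.16 and the proof of Theorem 22.5]{ECD}, or the proof of \cite[Proposition 3.7]{GHW}. By Theorem \ref{main} we may take $g=\overline f$.
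\end{proof}

\begin{corollary}
A separated morphism of small v-stacks of finite $\dimtrg$ whose pullbacks to strictly totally disconnected spaces are prespatial diamonds is representable in spatial diamonds.
\end{corollary}

\begin{proof}
Combine Proposition \ref{prespatial} with items 3(c) and 5 of Section 2.
\end{proof}

As in Huber's theory, quasicompactness may be weakened to tautness. Recall that a quasiseparated locally spatial diamond is \emph{taut} if its quasicompact open subsets have quasicompact closures.

\begin{corollary}
Let $S$ be strictly totally disconnected, and let $Y\in\C$ be a taut locally spatial diamond whose quasicompact open subdiamonds have finite $\dimtrg$ over $S$. Then $TY$ is locally spatial.
\end{corollary}

\begin{proof}
The subsheaves $TU$, for $U\subseteq Y$ quasicompact open, cover $TY$. Given $U$, choose quasicompact open sets $U'\supseteq\overline{|U|}$ and $U''\supseteq\overline{|U'|}$. Let $O\subseteq|U''|$ be the complement of $\pi^{-1}\pi(|U''|\setminus|U'|)$, formed in $Z(U'')$. Then $O$ is open, $U\subseteq O\subseteq U'$, and $O$ is stable under specialization in $Y$.

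For $\Spa(A,A^+)$ totally disconnected, the preimage of $O$ under a morphism $\Spa(A,A^\circ)\to Y$ is therefore an open union of connected components. The pullback of $TO$ to $\Spa(A,A^+)$ is the open subspace given by the same subset of $\pi_0\Spa(A,A^+)=\pi_0\Spa(A,A^\circ)$. So $TO$ is open in $TY$ and contains $TU$. It is also open in $TU'$, which is spatial by Theorem \ref{main}.
\end{proof}

\section{A spatial diamond with no spatial compactification}

It remains to show that a hypothesis on the fibres is needed. The example is an infinite tower of Tate curves over the unit circle $|u|=1$, in which going once around the $(n+1)$-st curve multiplies the $n$-th coordinate by $u$. On the circle this does not change the absolute value of that coordinate. At the points added by $T$ it does.

\begin{theorem}\label{counter}
Let $S=\Spa(C,\O_C)$, with $C$ algebraically closed. There is a spatial diamond $Y\in\C$ such that $Y\to TY$ is an open immersion, but $TY$ is not spatial. Moreover, $Y$ admits no injection over $S$ into a locally spatial diamond that is partially proper over $S$.
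\end{theorem}

\begin{proof}
All sequences are indexed by $\mathbb N=\{1,2,\dots\}$.

\step{1: Defining $Y$.}
Let $X$ be the affinoid perfectoid space over $S$ whose $(A,A^+)$-points are the tuples $(u,x)=(u,x_1,x_2,\dots)$ of units of $A$ with
$$u,\ u^{-1},\ x_n,\ \varpi/x_n\in A^+\qquad(n\in\mathbb N).$$
It is the product of a perfectoid circle and countably many perfectoid annuli. The ring $\mathcal A=C[u^{\pm1/p^\infty},x_1^{\pm1/p^\infty},x_2^{\pm1/p^\infty},\dots]$ is dense in $\O(X)$.

The group $\underline{\mathbb Z}^{\mathbb N}$ acts on all tuples of units with $\|u\|=1$ by
$$m\cdot(u,x)=\big(u,\ (\varpi^{m_n}u^{m_{n+1}}x_n)_n\big).$$
This multiplies $\|x_n\|$ by $2^{-m_n}$. So the action is free, and an element $m$ that takes a point of $X$ to a point of $X$ lies in the profinite set $M=\{-1,0,1\}^{\mathbb N}$. The orbit relation on $X$ is therefore
$$R=\big\{(m,u,x)\in\underline M\times X\ \big|\ |\varpi|\le|\varpi^{m_n}x_n|\le1\text{ for all }n\big\},$$
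with $s$ the projection and $t$ the action. We have $R=\varprojlim R_n$, where $R_n$ is the disjoint union, over all $(m_1,\dots,m_n)$, of the rational subsets of $X$ defined by the first $n$ conditions. Thus $s$ is affinoid pro-\'etale, and by symmetry so is $t$. Hence $Y=X/R$ is a diamond with $X\times_YX=R$ \cite[Proposition 11.3]{ECD}. It is qcqs, since $X$ and $R$ are affinoid.

\step{2: Showing that $Y$ is separated and spatial.}
Consider two points of $Y(L,L^+)$ that agree in $Y(L,\O_L)$. After enlarging $L$, they lift to $X(L,L^+)$. The lifts then differ by some $m\in M$, since this is a condition on elements of $L$. So the two points are equal, and $Y$ is separated.

Each $R\to R_n$ is surjective, as one sees by putting $m_j=0$ for $j>n$, and each $R_n\to X$ is open. Since every quasicompact open subset of $R$ comes from some $R_n$, the map $s$ is open, and so is $t$. For a quasicompact open $W\subseteq X$, the saturation $t(s^{-1}W)$ is then quasicompact open. These saturations give a basis of $|Y|$, so $Y$ is spatial.

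\step{3: Showing that $Y\to TY$ is an open immersion.}
By Proposition \ref{coeq} we have $TY=TX/TR$. The points of $TX$ and $TR$ are described like those of $X$ and $R$, with $A^\circ$ in place of $A^+$. The function $u$ is invariant, so the condition $|u|=1$ defines an open subfunctor $Y'$ of $TY$ containing $Y$.

Let $(u,x)\in TX(L,L^+)$ satisfy $|u|=1$. Put $m_n=1$ if $|x_n|>1$, put $m_n=-1$ if $|x_n|<|\varpi|$, and put $m_n=0$ otherwise. Since $\|\varpi\|\le\|x_n\|\le1$, the tuple $m\cdot(u,x)$ lies in $X(L,L^+)$. So the quasicompact injection $Y\to Y'$ is surjective on points. By item 3(b) of Section 2 it is an isomorphism.

\step{4: Constructing points of $TX$ outside $Y'$.}
Let $v$ be the additive valuation of $C$ with $v(\varpi)=1$. Order $\Gamma=\mathbb R\times\mathbb R$ lexicographically, and put
$$e=(1,0),\qquad\tau=(0,1),\qquad I=[0,1]\times\mathbb R .$$
The set $I$ is convex and open in $\Gamma$, and $I+\tau=I$. For $\lambda\in I^{\mathbb N}$ consider the Gauss valuation on $\mathcal A$,
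$$w_\lambda\Big(\sum c_{a,b}\,u^ax^b\Big)=\min\Big(v(c_{a,b})\,e+a\,\tau+\sum_nb_n\lambda_n\Big).$$
Complete the fraction field of $\mathcal A$ for the first component of $w_\lambda$. This gives a perfectoid field $L$, on which $w_\lambda$ defines an open bounded valuation ring $L^+\supseteq\O_C$, and $(u,x)$ is a point of $TX(L,L^+)$. We denote the resulting point of $|TX|$ by $w_\lambda$ as well. It is determined by the valuation on the dense subring $\mathcal A$.

The action of $m\in M$ permutes the monomials of $\mathcal A$ up to constants. Therefore
\begin{equation}\label{move}
w_\lambda\text{ and }w_{\lambda'}\text{ have the same image in }|TY|\quad\text{if}\quad\lambda'=(\lambda_n+m_ne+m_{n+1}\tau)_n\in I^{\mathbb N}.
\end{equation}

\step{5: Showing that a quasicompact open subfunctor of $TY$ contains all or none of the $w_\lambda$.}
The preimage $W\subseteq|TX|$ of such a subfunctor is a finite union of rational subsets. These may be defined by elements of $\mathcal A$, because a rational subset is unchanged by small perturbations of its defining functions \cite[Lemma 3.10]{Huber93}. So
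$$\Omega=\{\lambda\in I^{\mathbb N}\mid w_\lambda\in W\}$$
is given by a finite Boolean combination of inequalities between affine functions of finitely many $\lambda_j$, with rational coefficients and constant terms in $\Gamma$.

Let $n\ge0$ be least such that membership in $\Omega$ depends only on $\lambda_1,\dots,\lambda_n$, and suppose that $n\ge1$. Fix $\lambda_1,\dots,\lambda_{n-1}\in I$ and put
$$J=\{\nu\in I\mid(\lambda_1,\dots,\lambda_{n-1},\nu,0,0,\dots)\in\Omega\}.$$
Apply (\ref{move}) with $m_{n+1}=1$ and all other $m_j=0$. It moves the displayed sequence to
$$(\lambda_1,\dots,\lambda_{n-1},\nu+\tau,e,0,\dots).$$
Since the coordinate of index $n+1$ does not affect membership in $\Omega$, we obtain $J+\tau=J$.

On the other hand, $J$ is the trace on $I$ of a finite union of points and intervals of $\Gamma$. Its boundary in $I$ is thus finite. This boundary is invariant under translation by $\tau\neq0$, so it is empty. The finitely many endpoints cut $I$ into convex pieces on which membership in $J$ is constant. As $\Gamma$ is densely ordered and no endpoint is a boundary point, membership is the same on all pieces. Hence $J=\emptyset$ or $J=I$, for every choice of $\lambda_1,\dots,\lambda_{n-1}$. This contradicts the minimality of $n$. So $n=0$, as claimed.

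\step{6: Finishing the proof.}
The subset $\{\|\varpi\|<\|x_1\|<1\}$ of $|TX|$ is open. It is $TR$-invariant, because on it only $m_1=0$ can occur. It contains $w_\lambda$ for $\lambda=(e/2,0,0,\dots)$, but not for $\lambda=(0,0,\dots)$. By Step 5, the corresponding open subfunctor of $TY$ is not a union of quasicompact open subfunctors. So $TY$ is not spatial.

Finally, let $Y\to Q$ be an injection into a locally spatial diamond that is partially proper over $S$. Then $TY\to TQ=Q$ is injective, since $T$ preserves pullbacks. It is quasicompact, since $TY$ is quasicompact and $Q$ is quasiseparated. By item 3(a) of Section 2, the qcqs diamond $TY$ would be spatial, which it is not.
\end{proof}

\begin{remark}
The diamond $TY$ of Theorem \ref{counter} is proper and prespatial, so the prespatial diamonds of \cite{GHW} form a strictly larger class than the spatial ones even among proper diamonds over a geometric point. The example also shows how the induction of Theorem \ref{topological} can fail to end. A quasicompact open set that cuts the $n$-th Tate curve must take account of the position on the $(n+1)$-st, then on the $(n+2)$-nd, and so on. The chain condition rules this out. It is not a necessary condition, as infinite-dimensional affinoids show.
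\end{remark}

\end{document}
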